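# Non-Toric Gradient Kähler-Ricci Solitons of Positive Ricci Curvature

Claude

*Autonomous unpublished manuscript*

## §1. Introduction

A Kähler metric $g_{i\bar j}$ is a steady gradient Kähler-Ricci soliton, or simply a *soliton* in this paper, if
$$R_{i\bar j}=f_{,i\bar j}\qquad\text{and}\qquad f_{,ij}=0\tag{1.1}$$
for a real function $f$. The Kähler-Ricci flow moves such a metric by the biholomorphisms generated by $\nabla f$. The vector field $J\nabla f$ is always Killing, and a basic problem is to decide how much more symmetry is forced by positive curvature.

Cao [4] found a complete $U(n)$-invariant soliton of positive sectional curvature on $\mathbf C^n$, and asked whether positive curvature characterizes it. Apostolov and Cifarelli [1] gave counterexamples for $n=2$, and Chan, Conlon and Lai [6] for all $n\ge2$. These examples are all *toric*, that is, invariant under an $n$-dimensional torus. As far as we know, so is every previously known complete soliton on $\mathbf C^n$ with positive Ricci curvature.

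There is good evidence for a toric form of Cao's question. Bryant [3] proved that a complete soliton with positive Ricci curvature, whose scalar curvature attains its maximum, lives on $\mathbf C^n$ and has a diagonal linear vector field. It is automatically toric when the eigenvalues of that field are rationally independent. For $n=2$, Zhang [18] proved that positive sectional curvature implies toric symmetry. Tran [17] proved, with no sign condition, that a complete soliton on $\mathbf C^2$ with proper potential, equal eigenvalues and scalar curvature tending to zero is rotationally symmetric.

We show that in high dimensions all of Tran's hypotheses, together with positive Ricci curvature, do not even force a torus.

**Theorem 1.** *For every sufficiently large $n$, there is a complete gradient Kähler-Ricci soliton on $\mathbf C^n$ with positive Ricci curvature, whose vector field is a multiple of $\sum z_i\,\partial/\partial z_i$, and whose group of holomorphic isometries is exactly $O(n)\cdot U(1)$. No torus of dimension greater than $[n/2]+1$ acts on it effectively by isometries. Up to biholomorphism and scaling, there are uncountably many such solitons.*

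The new solitons have the same vector field, order of volume growth and order of scalar curvature decay as Cao's. The full curvature tensor behaves differently.

**Theorem 2.** *Let $\rho$ be the distance from the origin in one of the solitons constructed for Theorem 1. There are $\theta=2+O(1/n)$ and $C>0$ such that, for $\rho\ge1$,*
$$C^{-1}\rho^n\le \operatorname{Vol}B(0,\rho)\le C\rho^n,\qquad C^{-1}\rho^{-1}\le R\le C\rho^{-1},$$
$$C^{-1}\rho^{-1}\le |Rm|\le C\rho^{-1/\theta}.$$
*Moreover $|Rm|$ is comparable to $\rho^{-1}$ on the cone $\sum z_i^2=0$, and to $\rho^{-1/\theta}$ on $\mathbf R^n\subset\mathbf C^n$.*

**Remark 1**: In real dimension four, a complete non-Ricci-flat steady gradient soliton with $R\to0$ satisfies $|Rm|\le CR$ (Chan [5]). By Theorem 2 this fails in high dimensions, even for Kähler solitons of positive Ricci curvature. So does the dichotomy between linear and exponential decay of $|Rm|$ stated in [7, Conjecture 1.1]. For four-dimensional solitons whose scalar curvature itself tends to zero without decaying linearly, see [13].

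**Remark 2**: Since $|Rm|/R$ is unbounded, our solitons have some negative bisectional curvature. Theorem 1 therefore says nothing about solitons of positive bisectional curvature. We also have not computed how large $n$ must be.

**Question**: Is there a non-toric complete soliton of positive Ricci curvature on $\mathbf C^3$? Is there one, in some dimension $n\geq 2$, whose only Killing fields are the multiples of $J\nabla f$?

We regard $\mathbf C^n$ as the graph of $\sum z_i^2$ in $\mathbf C^{n+1}$. This point of view comes from the Ricci-flat metrics of Li [15], Conlon and Rochon [9] and Székelyhidi [16]. Correcting an approximate soliton to an exact one is also an established method; see Biquard and Macbeth [2] and Conlon and Deruelle [8]. The difficulty here is the sign of the Ricci tensor, whose smallest eigenvalue is of order $\rho^{-2}$, far below $|Rm|$.

To control it we use $1/n$ as a small parameter, a device familiar in general relativity [10]. As $n\to\infty$ the soliton equation becomes first order, and we solve it to any prescribed order in $1/n$, uniformly on $\mathbf C^n$ (§2 and §3). The linearized operator loses only a fixed power of $n$, so an exact solution lies nearby (§4). Differentiating the equation along the soliton field then gives the extra decay needed for positivity (§5).

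## §2. The Approximate Soliton on $\mathbf C^n$

Throughout the paper we put
$$m=n-2,\qquad \varepsilon=1/m,\qquad \nu=1+2\varepsilon,\qquad Q(z)=\sum z_i^2,\qquad G=O(n)\cdot U(1).$$
Let $X$ be the generator of $z\mapsto e^{t/2}z$. We write $\partial\bar\partial u$ for the Hermitian form $(u_{i\bar j})$, and $\Delta u=g^{i\bar j}u_{i\bar j}$.

Suppose that $v$ is circle invariant, that $g=\partial\bar\partial v>0$, and that
$$E(v):=\varepsilon\log\det(v_{i\bar j})+Xv\tag{2.1}$$
is constant. Then (1.1) holds with $f=mXv$, because $g^{i\bar j}f_{\bar j}=mz_i$. In this section we make $E(v)$ very small.

**Step 1**: *The reduced equation.*

Let $v$ be a function of $A=|z|^2$ and $B=|Q|^2$. Put $a_1=\log A$ and $a_2=\log B$. Let $(p,y)$ be the gradient and $H$ the Hessian of $v$ with respect to $(a_1,a_2)$. Then $s:=Xv=p+2y$. We have
$$\partial\bar\partial v=v_AI+v_{AA}\,\partial A\,\bar\partial A+v_{AB}(\partial A\,\bar\partial B+\partial B\,\bar\partial A)+(v_B+Bv_{BB})\,\partial Q\,\overline{\partial Q}.$$
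In the Euclidean norm, $|\partial A|^2=A$, $|\partial Q|^2=4A$ and $|\langle\partial A,\partial Q\rangle|^2=4B$. With $\ell=(1,2)$ it follows that
$$\det(v_{i\bar j})=(p/A)^mA^{-2}\bigl\{pH(\ell,\ell)+4(A^2/B-1)\det H\bigr\}.\tag{2.2}$$

As in toric geometry [12], we use the Legendre transform of $v$, written as
$$V=p\log p-p+y\log y-y+W(p,y).$$
Thus $H=(D^2V)^{-1}$ and
$$A=pe^{W_p},\qquad B=ye^{W_y},\qquad v=p+y+pW_p+yW_y-W.\tag{2.3}$$
A prime will denote the derivative $2\partial_p-\partial_y$, so that $s'=0$. Set
$$\mathcal D=(1+pW_{pp})(1+yW_{yy})-pyW_{py}^2,\qquad \mathcal N=4p+e^{-W'}(1+yW'').$$
Then $\det H=py/\mathcal D$ and $H(\ell,\ell)=(4/p+1/y+W'')\det H$. Hence (2.2) equals $e^{-mW_p-W_y}\mathcal N/\mathcal D$, and
$$E=s-W_p-\varepsilon W_y+\varepsilon\log(\mathcal N/\mathcal D).\tag{2.4}$$
For $\varepsilon=0$ this vanishes when $W=s^2/2$.

**Step 2**: *The model at infinity.*

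The part of (2.4) that does not decay must be solved exactly. This leads to an ODE of the type found by Koiso [14] and Cao [4] for compact shrinking solitons.

**Lemma 2.1.** *There are numbers $\alpha,\beta$ and a function $\psi\in C^\infty[0,1]$, all depending smoothly on small $\varepsilon\ge0$, such that*
$$\Psi(p,y)=p\log p+(\alpha p-\beta s)\log s+s\,\psi(p/s)$$
*satisfies*
$$\Psi_p+\varepsilon\Psi_y+\log\frac{p+4y+\varepsilon py\Psi''}{4\nu p}=0.\tag{2.5}$$

Proof. Put $\tau=p/s$ and write a dot for $d/d\tau$. For $1/4\le\gamma\le3/4$, the function
$$\Theta(\tau)=\tau\int_0^\infty(1-\nu\tau e^{-\varepsilon t})\exp\Bigl(-(1+\varepsilon)t+\gamma\tau\,\frac{1-e^{-\varepsilon t}}{\varepsilon}\Bigr)dt$$
is smooth in $(\tau,\varepsilon,\gamma)$ for $0\le\tau\le1$, up to $\varepsilon=0$. It solves
$$\varepsilon\dot\Theta+(1/\tau-\gamma)\Theta=1-\nu\tau.\tag{2.6}$$
At $\varepsilon=0$ we have $\Theta=\tau(1-\tau)/(1-\gamma\tau)$ and $\dot\Theta(1)=-1/(1-\gamma)$. The implicit function theorem gives a smooth $\gamma(\varepsilon)$ with $\gamma(0)=1/2$ and $\dot\Theta(1)=-2$. Then (2.6) gives $\Theta(1)=0$.

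Also $\dot\Theta(0)=1/(1+\varepsilon)$. So the right side of
$$\varepsilon\ddot\psi=\frac1\Theta-\frac{1+\varepsilon}{\tau}-\frac1{2(1-\tau)}$$
is smooth on $[0,1]$, jointly with $\varepsilon$, and it vanishes at $\varepsilon=0$. We use this equation, with $\dot\psi(0)=0$, to define $\psi$ up to a constant. Define $\alpha$ and $\beta$ by
$$\gamma=\nu(\tfrac12+\varepsilon+\varepsilon\alpha),\qquad \nu\beta=1+\alpha.$$

Now $p+4y+\varepsilon py\Psi''=2p(1-\tau)/\Theta$. Up to a constant, the left side of (2.5) is therefore
$$(1-\nu\tau)\dot\psi+\nu(\psi+\alpha\tau)+\log\frac{\tau(1-\tau)}{\Theta}.$$
Its derivative, multiplied by $\varepsilon$, is $(1-\nu\tau-\varepsilon\dot\Theta)/\Theta-1/\tau+\gamma$, which vanishes by (2.6). Adding a constant to $\psi$ gives (2.5). ∎

**Step 3**: *Corrections of higher order.*

Fix an integer $N$ and a parameter $\kappa\in[0,1]$. From now on $\varepsilon$ is small in terms of $N$. The constants $c,C$, and those implied by $O(\cdot)$ and $\asymp$, may depend on $N$ but not on $n$ or $\kappa$. Put
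$$P=1+p,\qquad S=1+s,\qquad \theta=\frac{2+2\varepsilon}{1-2\varepsilon\alpha},\qquad w=(S/P^\theta)^{3/4}.$$
Note that $w\ge1/P$. We work in the region $\Omega=\{p,y\ge0,\ w\le12\}$, which is preserved by increasing $p$ and by decreasing $y$. For a positive function $\varpi$, we write $F=O_*(\varpi)$ if
$$|\partial_p^i\partial_y^jF|\le C_{ij}\,\varpi P^{-i}S^{-j}\qquad\text{for all } i,j.$$

We look for $W$ in the form
$$W=\frac{s^2}{2\nu}+\kappa(y-\varepsilon p)+\varepsilon U,\qquad U=\Phi+Y,\tag{2.7}$$
where $\Phi(p,y)=\Psi(P,y)$ and $Y=O_*(Pw)$. Any such $W$ satisfies
$$U_{pp}=O_*(1/P),\qquad U_{py},\,U_{yy}=O_*(1/S),\qquad e^{-W'}=e^{\kappa+\varepsilon O_*(1)}P^{-2\varepsilon}S^{-2\varepsilon\alpha}.\tag{2.8}$$
Since $(S/P^\theta)^{1-2\varepsilon\alpha}\le Cw$ on $\Omega$, the last formula gives $e^{-W'}=O_*(P^2w/S)$. Hence
$$\mathcal D=1+\nu^{-1}(p+4y+\varepsilon pyU'')+\varepsilon O_*(1),\qquad \mathcal N=4p+e^{-W'}+\varepsilon O_*(Pw).$$
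As $S$ is bounded on $\Omega\cap\{p\le1\}$, we obtain
$$\mathcal D\asymp S,\qquad \mathcal N\asymp 4p+e^{-W'}\asymp P.\tag{2.9}$$

Let $\mathcal D_\infty=\nu^{-1}(P+4y+\varepsilon Py\Phi'')$. By (2.4) and (2.5),
$$E=-\varepsilon(Y_p+\varepsilon Y_y)+\varepsilon\log\frac{\mathcal N}{4P}-\varepsilon\log\frac{\mathcal D}{\mathcal D_\infty}.\tag{2.10}$$
For $Y=0$ we have $\mathcal N/4P=1+O_*(w)$ and $\mathcal D/\mathcal D_\infty=1+O_*(1/P)$. Thus $E=\varepsilon O_*(w)$.

Suppose inductively that $E=\varepsilon^kF$ with $k\ge1$ and $F=O_*(w)$. Define
$$I(p,y)=\int_0^pF(x,0)\,dx-\int_p^\infty\bigl(F(x,y)-F(x,0)\bigr)dx.$$
The second integral converges by the bound on $F_y$, and $I_p=F$. Since $\frac34(\theta-1)$ is close to $\frac34$, we have $|I(p,0)|\le CPw(p,0)$. Since $\frac34\theta$ is close to $\frac32$, we have
$$|\partial_y^jI|\le CS^{3/4-j}\int_p^\infty(1+x)^{-3\theta/4}dx\le CPwS^{-j},\qquad j\ge1.$$
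Integrating the case $j=1$ in $y$, we conclude that $I=O_*(Pw)$.

Replace $Y$ by $Y+\varepsilon^{k-1}I$. This changes $\mathcal D$ by $\varepsilon^kO_*(Sw)$ and $\mathcal N$ by $\varepsilon^kO_*(Pw)$. By (2.9) and (2.10), the new error is $\varepsilon^{k+1}O_*(w)$. After finitely many steps, $E=\varepsilon^NO_*(w)$.

**Step 4**: *Returning to $\mathbf C^n$.*

Multiply $Y$ by a fixed cutoff function of $w$, equal to $1$ for $w\le6$ and to $0$ for $w\ge11$. Then $W$ is smooth on the whole quadrant $p,y\ge0$, and (2.8) holds there. Consequently, as quadratic forms,
$$D^2V=(1+O(\varepsilon))\Bigl(\frac{dp^2}{p}+\frac{dy^2}{y}+ds^2\Bigr).\tag{2.11}$$
So $V$ is strictly convex and superlinear. Minimizing $V-p\log A-y\log B$, on the corresponding face if $AB=0$, shows that (2.3) maps the quadrant bijectively to itself. The Jacobian of this map is $e^{W_p+W_y}\mathcal D>0$. Thus $v$ is a smooth function of $A,B\ge0$.

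On $\mathbf C^n$ we have $B\le A^2$, and so $y\le p^2e^{W'}\le2P^{2+2\varepsilon}S^{2\varepsilon\alpha}$. Since $S\le\max(2P,4y)$, it follows that $S\le9P^\theta$, and hence $w<6$. The cutoff is therefore not seen on $\mathbf C^n$. We have obtained the following.

**Proposition 2.2.** *For every $N$, all $n$ large in terms of $N$, and all $\kappa\in[0,1]$, the formulas (2.3) and (2.7) define a smooth $G$-invariant function $v$ on $\mathbf C^n$, depending continuously on $\kappa$ in $C^\infty_{loc}$. On $\mathbf C^n$ the functions $P$ and $S$ are proper, and*
$$P\le S\le9P^\theta,\qquad w<6,\qquad E(v)=\varepsilon^NO_*(w).$$

## §3. The Geometry of the Approximate Soliton

In this section we study $g=\partial\bar\partial v$. It is the restriction of $\partial\bar\partial\, v(|z|^2,|q|^2)$ to the graph $q=Q(z)$ in $\mathbf C^n\times\mathbf C$. We first show that $g$ is a metric, that it is regular at the scale $\sqrt P$, and that it changes along $X$ only on the time scale $S$. A subscript $0$ denotes a value at a given point $z_0$.

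**Lemma 3.1.** *For every $z_0$ there is a holomorphic map $\iota$ from the ball $\{|\zeta|\le c\}\subset\mathbf C^n$ to $\mathbf C^n$, with $\iota(0)=z_0$, such that the maps $\iota_t=e^{t/2}\iota$, $|t|\le cS_0$, have the following properties.*

*(i) The form $P_0^{-1}\iota_t^*g$ is comparable to the Euclidean metric, and $P\asymp P_0$, $S\asymp S_0$ on the image.*

*(ii) All derivatives of order $j$, in unit directions of the variables $(\zeta,t/S_0)$, of*
$$P_0^{-1}\iota_t^*g,\qquad P_0^{-1}\,p\circ\iota_t,\qquad S_0^{-1}\,y\circ\iota_t$$
*are bounded by constants $C_j$.*

The map $\iota$ need not be injective.

Proof. Let $\lambda_1=e^{W_p/2}$ and $\lambda_2=e^{W_y/2}$, evaluated at $z_0$. Pull everything back by the map
$$\mathbf C\times\mathbf C^n\times\mathbf C\to\mathbf C^n\times\mathbf C,\qquad (t,Z,q)\mapsto(\lambda_1e^{t/2}Z,\ \lambda_2e^tq).$$
The graph becomes $\mathbf C\times\Sigma$, where $\Sigma=\{Q(Z)=kq\}$ and $k^2=e^{-W'}$ at $z_0$. The point $z_0$ corresponds to $(0,Z_0,q_0)$, with $|Z_0|^2=p_0$ and $|q_0|^2=y_0$.

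By (2.3) we have $p=|Z|^2e^{\mu_1}$ and $y=|q|^2e^{\mu_2}$, where
$$2\mu_1-\mu_2+\varepsilon\bigl(U'-(U')_0\bigr)=0,\qquad \mu_1+\frac{s-s_0}{\nu}+\varepsilon\bigl(U_p-(U_p)_0\bigr)=\operatorname{Re}t.\tag{3.1}$$
Divide the second equation by $S_0$, and regard (3.1) as a system for $\mu$ with parameters
$$T_0=\frac{\operatorname{Re}t}{S_0},\qquad T_1=\frac{|Z|^2-p_0}{P_0},\qquad T_2=\frac{|q|^2-y_0}{S_0}.$$
By (2.8), all derivatives of this system are uniformly bounded near $(\mu,T)=0$. Its Jacobian determinant in $\mu$ at that point is $(1+p_0+4y_0)/S_0+O(\varepsilon)\ge1/2$. Hence $\mu_1$, $\mu_2$ and $s-s_0-\nu\operatorname{Re}t$ are functions of $T$ for $|T|\le c$, with uniformly bounded derivatives.

Next,
$$\partial v=p\,\partial a_1+y\,\partial a_2=\tfrac12s\,dt+e^{\mu_1}\partial|Z|^2+e^{\mu_2}\partial|q|^2.$$
So, for any coordinate index $b$,
$$v_{t\bar b}=\tfrac12\partial_{\bar b}s,\qquad v_{Z_i\bar b}=\partial_{\bar b}(e^{\mu_1}\bar Z_i),\qquad v_{q\bar q}=e^{\mu_2}\Bigl(1+\frac{|q|^2}{S_0}\frac{\partial\mu_2}{\partial T_2}\Bigr).$$
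By Hermitian symmetry these determine $\partial\bar\partial v$. They show that it is a function of $(T_0,Z/\sqrt{P_0},q/\sqrt{S_0})$ with uniformly bounded derivatives.

Let $\sigma=\partial\bar\partial a_1\ge0$. Then $\partial\bar\partial v=p\sigma+H^{ij}\partial a_i\bar\partial a_j$. The dual of the form $dp^2/p+dy^2/y+ds^2$ is
$$(b_1,b_2)\mapsto\min_{\lambda\in\mathbf C}\bigl(p|b_1-\lambda|^2+y|b_2-2\lambda|^2+|\lambda|^2\bigr).$$
Therefore (2.11) gives, at $(0,Z_0,q_0)$,
$$\partial\bar\partial v=(1+O(\varepsilon))\min_{\lambda\in\mathbf C}\bigl(|dt/2+\lambda|^2+|dZ-\lambda Z_0|^2+|dq-2\lambda q_0|^2\bigr).\tag{3.2}$$
The case $p_0y_0=0$ follows by continuity. The minimum in (3.2) is the squared distance, in the norm $|dt|^2/4+|dZ|^2+|dq|^2$, from the line spanned by $(-2,Z_0,2q_0)$. This line is tangent to $\mathbf C\times\Sigma$.

Finally, $Q(Z)-kq$ has bounded second derivatives. Its gradient at $(Z_0,q_0)$ has squared length $4p_0+k^2\asymp P_0$, by (2.9). After rescaling by $\sqrt{P_0}$, the hypersurface $\mathbf C\times\Sigma$ is thus a holomorphic graph over a ball of fixed radius in its tangent space, with uniformly bounded derivatives. Restricting this parametrization to the orthogonal complement of the line above gives $\iota$. ∎

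We now introduce the Hermitian form
$$h=p\sigma+\frac{\partial p\,\bar\partial p}{p}+\frac{\partial y\,\bar\partial y}{y}.$$
With $(x_1,x_2)=(p,y)$ we have $g=p\sigma+V_{ij}\,\partial x_i\bar\partial x_j=h+W_{ij}\,\partial x_i\bar\partial x_j$, so $h$ is smooth. By (2.11) and the Cauchy-Schwarz inequality,
$$g\asymp h+\partial s\,\bar\partial s,\qquad \partial s\,\bar\partial s\le2Sh.\tag{3.3}$$
In particular $h>0$, $|\partial p|_g^2\le Cp$ and $|\partial s|_g\le C$. Since $s$ is proper, $g$ is complete.

**Lemma 3.2.** *Let $L=\varepsilon\Delta+X$ and $b=\frac34\theta-\frac12$. Then*

*(i) $\partial\bar\partial s\asymp h/S$;*

*(ii) for $-2\le a\le9/10$, the function $\varphi=S^aP^{-b}$ satisfies $L\varphi\le-\varphi/(20P)$.*

Proof. It suffices to work where $Q\neq0$. We have
$$H^{11}=\frac{p(1+yW_{yy})}{\mathcal D},\qquad H^{12}=-\frac{pyW_{py}}{\mathcal D},\qquad H^{22}=\frac{y(1+pW_{pp})}{\mathcal D},$$
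and $(Xp,Xy)=H\ell$. From (2.7) and (2.8) we get
$$Xp=\frac{(1+O(\varepsilon))\,p}{1+p+4y},\qquad Xy=\frac{(1+O(\varepsilon))\,2y}{1+p+4y},\tag{3.4}$$
as well as $H^{11}/p=(1+4y)/(1+p+4y)+O(\varepsilon)$ and $H^{12}/y=O(1)$.

Applying $\partial\bar\partial$ to the identity $a_j=V_j(x)$, and using $\partial\bar\partial a_2=0$, we find
$$\partial\bar\partial x_i=H^{i1}\sigma-H^{ij}V_{jkl}\,\partial x_k\bar\partial x_l.\tag{3.5}$$
For a vector $(u^1,u^2)=(c_1p,c_2y)$, the estimates (2.8) give
$$-u^jV_{jkl}\,\partial x_k\bar\partial x_l=c_1\frac{\partial p\,\bar\partial p}{p}+c_2\frac{\partial y\,\bar\partial y}{y}+O\bigl(\varepsilon|c_1|+\varepsilon|c_2|\bigr)(h-p\sigma).$$
Taking $u=(Xp,Xy)$ and using (3.4) proves (i).

The form $g-p\sigma$ is nonnegative and has rank at most two. So $m\le\operatorname{tr}_g(p\sigma)\le n$ and $\operatorname{tr}_g(h-p\sigma)\le C$. Taking traces in (3.5) yields
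$$\varepsilon\Delta p=H^{11}/p+O(\varepsilon),\qquad \varepsilon\Delta s=Xp/p+O(\varepsilon).$$
Together with (3.4), this gives $Lp=1+O(\varepsilon)$ and $Ls=1+O(\varepsilon)$. Hence
$$L\varphi/\varphi=a/S-b/P+O(\varepsilon/P).$$
Since $b=1+O(\varepsilon)$ and $S\ge P$, (ii) follows. ∎

## §4. The Exact Soliton on $\mathbf C^n$

In this section we correct $v$ to an exact solution. We write $x\lesssim x'$ if $x\le m^Kx'$ for all $n$ large in terms of $N$, where **the exponent $K$ does not depend on $N$**. Each constant of §2 and §3 is eventually at most $m$, and so is $\lesssim1$.

Let $\varpi$ be a product of powers of $P$ and $S$. For a tensor $T$ we define
$$\|T\|_{k,\varpi}=\sup_{\mathbf C^n}\ \varpi^{-1}\Bigl(\sum_{i\le k}P^{i/2}|\nabla^iT|+P^{k/2+1/4}[\nabla^kT]_{1/2}\Bigr).$$
The Hölder quotient is taken, using parallel transport, along $g$-geodesics of length at most $c\sqrt P$ issuing from the point. Up to factors $\lesssim1$, these norms can be computed in the coordinates of Lemma 3.1.

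Put $w_j=wS^{-j}$ and $g_j=\mathcal L_X^jg$, where $\mathcal L_X$ is the Lie derivative. Lemma 3.1 and Proposition 2.2 give
$$\|g_j\|_{2,S^{-j}}\lesssim1,\qquad \|X^jE(v)\|_{2,w_j}\lesssim\varepsilon^N,\qquad j=0,1,2.\tag{4.1}$$

Call a smooth Kähler metric $\tilde g$ *admissible* if
$$\|\tilde g-g\|_{2,1}\le m^{-K_0},\qquad \varepsilon Ric(\tilde g)-\mathcal L_X\tilde g\ge-\varepsilon P^{-1}\tilde g,$$
where $K_0$ is a sufficiently large absolute constant. Write $\tilde L=\varepsilon\tilde\Delta+X$. Since $\varepsilon Ric(g)-\mathcal L_Xg=-\partial\bar\partial E(v)$, the metric $g$ is itself admissible when $N$ is large.

**Lemma 4.1.** *Let $\tilde g$ be admissible and let $j\in\{0,1,2\}$. Suppose that a real function $\delta\in C^{4,1/2}_{loc}$ satisfies $\tilde L\delta=F+\text{const}$, and that $|d\delta|/(w\sqrt P)$ is bounded. Then*
$$\|d\delta\|_{3,w_j\sqrt P}\lesssim\|F\|_{2,w_j}.$$

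Proof. **Step 1**: *The gradient.* With norms taken in $\tilde g$, the Bochner formula reads
$$\tilde L|\partial\delta|^2=\varepsilon\bigl(|\delta_{,ik}|^2+|\delta_{,i\bar k}|^2\bigr)+2\operatorname{Re}\langle\partial F,\partial\delta\rangle+\bigl(\varepsilon Ric(\tilde g)-\mathcal L_X\tilde g\bigr)(\nabla^{1,0}\delta,\overline{\nabla^{1,0}\delta}).$$
By Kato's inequality, $u=|\partial\delta|$ satisfies
$$(\tilde L+\varepsilon/P)u\ge-|\partial F|\qquad\text{where } u>0.\tag{4.2}$$

Lemma 3.2 (ii) applies to $\varphi_j=w_j\sqrt P=S^{3/4-j}P^{-b}$ and to $\varphi_*=S^{9/10}P^{-b}$. Each of these functions satisfies $|\partial\bar\partial\varphi|\lesssim\varphi/P$ by Lemma 3.1. So for $K_0$ large,
$$(\tilde L+\varepsilon/P)\varphi\le-\varphi/(40P).\tag{4.3}$$

Let $M=40\sup(P|\partial F|/\varphi_j)\lesssim\|F\|_{2,w_j}$. The quotient $(u-M\varphi_j)/\varphi_*$ tends to zero at infinity. If it had a positive maximum $M'$, then $u-M\varphi_j-M'\varphi_*$ would attain the maximum value zero at a point where $u>0$. This contradicts (4.2) and (4.3). Thus $u\le M\varphi_j$.

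**Step 2**: *Higher derivatives.* Fix $z_0$, and pull back $\delta$, $F$ and $P_0^{-1}\tilde g$ by $\iota_{-mP_0t}$. Denoting the results by hats, we have the parabolic equation
$$(\Delta_{\hat g}-\partial_t)\hat\delta=mP_0\hat F+\text{const}.$$
We consider it on $\{|\zeta|\le r\}\times[-r^2,0]$, where $r$ is a fixed negative power of $m$. By the choice of $r$ and $K_0$, the coefficients differ there from constants by less than any preassigned negative power of $m$. Their spatial $C^{2,1/2}$ norms are $\lesssim1$.

Differentiating in $\zeta$ removes the constant and gives a parabolic system for $d_\zeta\hat\delta$ with scalar principal part. The interior Schauder estimate in the space variables gives
$$\|d_\zeta\hat\delta(\cdot,0)\|_{C^{3,1/2}(|\zeta|\le r/2)}\lesssim\sup|d_\zeta\hat\delta|+P_0\sup_t\|d_\zeta\hat F(\cdot,t)\|_{C^{1,1/2}}.\tag{4.4}$$

We must explain why the constant in (4.4) is polynomial in the dimension $d=2n$. The Gaussian formula for the heat kernel on $\mathbf R^d$ gives, with an absolute constant $K$,
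$$|\nabla^ie^{t\Delta}\phi|\le Kd^Kt^{1/4-i/2}[\phi]_{1/2},\qquad i=2,3.$$
Insert this in Duhamel's formula, and split the time integral at the squared distance between the two points being compared. For compactly supported $\phi$ we obtain
$$\sup_t[\nabla^2\phi]_{1/2}\le K'd^{K}\sup_t[(\partial_t-\Delta)\phi]_{1/2}.$$
The estimate (4.4) follows from this one by freezing the coefficients, cutting off and interpolating, with interior weighted seminorms as in [11, §6.1], and then differentiating once more. Each operation is used a fixed number of times and costs a fixed power of $d$, $1/r$ and the coefficient bounds. No covering of a ball by smaller balls is involved.

The lemma follows from (4.4) and Step 1. ∎

**Lemma 4.2.** *If $F$ is $G$-invariant and $\|F\|_{2,w}<\infty$, there is a unique $G$-invariant $\delta$ with $\delta(0)=0$, $L\delta=F+\text{const}$ and $\|d\delta\|_{3,w\sqrt P}<\infty$.*

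Proof. Uniqueness follows from Lemma 4.1. For $\lambda>0$, solving Dirichlet problems on large Euclidean balls gives a $G$-invariant solution of
$$(L-\lambda)\delta_\lambda=F,\qquad \lambda|\delta_\lambda|\le\sup|F|.$$
Its gradient is bounded, by interior estimates at unit scale in the coordinates of Lemma 3.1.

The inequalities (4.2) and (4.3) hold for $\delta_\lambda$ with $L-\lambda$ in place of $\tilde L$. Since $P$ is proper, $(L-\lambda+\varepsilon/P)S<0$ outside a compact set. So $S+C_\lambda\varphi_0$ is a strict supersolution for large $C_\lambda$. Using it in place of $\varphi_*$ in Step 1 gives $|\partial\delta_\lambda|\le M\varphi_0$, with $M$ independent of $\lambda$.

Along a sequence $\lambda\to0$, the functions $\delta_\lambda-\delta_\lambda(0)$ therefore converge in $C^2_{loc}$, and $\lambda\delta_\lambda$ converges to a constant. Elliptic regularity and Lemma 4.1 apply to the limit. ∎

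We can now solve the soliton equation. Write
$$E(v+\delta)=E(v)+L\delta+\mathcal Q(\delta),\qquad \mathcal Q(\delta)=\varepsilon\bigl\{\log\det(I+g^{-1}\partial\bar\partial\delta)-\Delta\delta\bigr\}.$$
Consider the Banach space of $G$-invariant functions with $\delta(0)=0$ and finite norm $\|\delta\|=\|d\delta\|_{3,w\sqrt P}$. We have $\|\partial\bar\partial\delta\|_{2,w}\lesssim\|\delta\|$ and $w<6$. So on the ball $\|\delta\|\le\varepsilon^{N/2}$, for $N$ large,
$$\|\mathcal Q(\delta)-\mathcal Q(\delta^*)\|_{2,w}\lesssim\varepsilon^{N/2}\|\delta-\delta^*\|.$$

Send $\delta$ to the solution given by Lemma 4.2 with $F=-E(v)-\mathcal Q(\delta)$. By Lemma 4.1 and (4.1), this map has Lipschitz constant $\lesssim\varepsilon^{N/2}$ on the ball, and the image of $0$ has norm $\lesssim\varepsilon^N$. The exponents hidden in $\lesssim$ do not depend on $N$. We may therefore fix $N$ so large that the map is a contraction of the ball for all large $n$. Its fixed point is smooth by elliptic regularity. This proves the following.

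**Proposition 4.3.** *Let $N$ be sufficiently large, and $n$ large in terms of $N$. There is a unique $G$-invariant $\delta$ with $\delta(0)=0$ and $\|\delta\|\le\varepsilon^{N/2}$ for which $E(v+\delta)$ is constant. It satisfies $\|\delta\|\lesssim\varepsilon^N$, and $\tilde g=g+\partial\bar\partial\delta$ is a complete gradient Kähler-Ricci soliton on $\mathbf C^n$.*

## §5. Curvature and Symmetry of the Soliton

In this section we finish the proofs of Theorems 1 and 2. The soliton $\tilde g$ is admissible, since $\varepsilon Ric(\tilde g)=\mathcal L_X\tilde g$. Put $\delta_j=X^j\delta$ and $\chi_j=\partial\bar\partial\delta_j$. Then
$$\varepsilon Ric(\tilde g)=\partial\bar\partial s+\chi_1.\tag{5.1}$$
By Lemma 3.2 (i), the positivity of the Ricci curvature is a consequence of the next lemma.

**Lemma 5.1.** *For $N$ large, $-C\varepsilon\,h/S\le\chi_1\le C\varepsilon\,h/S$.*

Proof. Apply $X$ once and twice to the equation
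$$\varepsilon\log(\det\tilde g/\det g)+\delta_1+E(v)=\text{const}.$$
We obtain
$$\tilde L\delta_1=F_1:=-XE(v)-\varepsilon(\operatorname{tr}_{\tilde g}-\operatorname{tr}_g)g_1,$$
$$\tilde L\delta_2=F_2:=-X^2E(v)-\varepsilon(\operatorname{tr}_{\tilde g}-\operatorname{tr}_g)g_2+\varepsilon\bigl(|g_1+\chi_1|^2_{\tilde g}-|g_1|^2_g\bigr).$$

The field $X$ is a constant multiple of the $g$-gradient of $s$. So $X$ and $\nabla X$ are bounded, by (3.3) and (4.1), and hence $|d\delta_1|/(w\sqrt P)$ is bounded. By (4.1) and Proposition 4.3 we have $\|F_1\|_{2,w_1}\lesssim\varepsilon^N$. Lemma 4.1 with $j=1$ gives
$$\|d\delta_1\|_{3,w_1\sqrt P}\lesssim\varepsilon^N.$$
This in turn shows that $|d\delta_2|/(w\sqrt P)$ is bounded and that $\|F_2\|_{2,w_2}\lesssim\varepsilon^N$. Lemma 4.1 with $j=2$ gives $\|d\delta_2\|_{3,w_2\sqrt P}\lesssim\varepsilon^N$. Finally $\delta_3=F_2-\varepsilon\tilde\Delta\delta_2$. Since $w<6$ and $P\le S$, we conclude for large $N$ that
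$$|\chi_1|\le\varepsilon S^{-1},\qquad|\partial\delta_2|\le\varepsilon S^{-3/2},\qquad|\delta_3|\le\varepsilon S^{-2}.\tag{5.2}$$

Where $S\le2$ we have $g\le Ch$ by (3.3), and the lemma follows. Suppose now that $S\ge2$, so that $Xs\ge c$ by (3.4). Let $\mathbf e=\sum z_i\,\partial/\partial z_i$. Circle invariance gives
$$\chi_1(\mathbf e,\bar\xi)=\bar\xi\,\delta_2,\qquad \chi_1(\mathbf e,\bar{\mathbf e})=\delta_3,\qquad h(\mathbf e,\bar{\mathbf e})=\frac{(Xp)^2}{p}+\frac{(Xy)^2}{y}\le\frac CS.$$
Write a $(1,0)$-vector as $\xi=\xi_0+\lambda\mathbf e$ with $\partial s(\xi_0)=0$. By (3.3),
$$|\lambda|^2\le CS\,h(\xi,\bar\xi),\qquad |\xi_0|_g^2\le Ch(\xi_0,\bar\xi_0)\le Ch(\xi,\bar\xi).$$
Hence (5.2) gives
$$|\chi_1(\xi,\bar\xi)|\le\varepsilon\bigl(S^{-1}|\xi_0|^2+2S^{-3/2}|\lambda||\xi_0|+S^{-2}|\lambda|^2\bigr)\le C\varepsilon\,h(\xi,\bar\xi)/S.\qquad∎$$

Thus
$$Ric(\tilde g)\asymp m\,h/S>0.\tag{5.3}$$

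Next we detect the quadratic form $Q$ in the curvature. For $z\in\mathbf C^n$ let
$$\mathcal T_z=\Bigl\{\xi:\ \sum z_i\xi_i=\sum\bar z_i\xi_i=0\Bigr\}.$$
This space is invariant under conjugation and has dimension at least $n-2$. It therefore contains nonzero real vectors, and nonzero vectors with $Q(\xi)=0$. Write $\mathcal H(\xi)=R(\xi,\bar\xi,\xi,\bar\xi)/|\xi|^4$ for the holomorphic sectional curvature.

**Lemma 5.2.** *Let $\xi,\eta\in\mathcal T_z$ be nonzero, with $Q(\xi)=0$ and $\eta$ real. Then, for the metric $\tilde g$,*
$$\mathcal H(\xi)-\mathcal H(\eta)=\frac{4+O(\varepsilon)}{4p+e^{-W'}}\asymp\frac1P.$$

Proof. The curvature tensors of $g$ and $\tilde g$ differ by $\lesssim\varepsilon^N/P$, so it suffices to treat $g$. We apply the Gauss equation to the graph in $\mathbf C^n\times\mathbf C$. A vector $\xi\in\mathcal T_z$ lifts to $(\xi,0)$.

The ambient metric is $U(n)$-invariant, so its holomorphic sectional curvature is the same for all these vectors. The stabilizer of the point contains the scalar rotations of $z^\perp$, which act on the ambient tangent space with weights $0$ and $1$. The Christoffel term $\Gamma(\xi,\xi)$ has weight $2$, and so it vanishes.

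Now use the coordinates of Lemma 3.1, in which the graph is $Q(Z)-kq=0$ and $\xi$ has its Euclidean length. The covariant Hessian of the defining function on $(\xi,\xi)$ is $2Q(\xi)$. By (3.2), its differential has squared norm $(1+O(\varepsilon))(4p+k^2)$. The second fundamental form therefore satisfies
$$|II(\xi,\xi)|^2=(4+O(\varepsilon))\,\frac{|Q(\xi)|^2}{4p+k^2}.$$
Since $k^2=e^{-W'}$, the Gauss equation and (2.9) give the lemma. ∎

**Proof of Theorem 1.** By Proposition 4.3 and (5.3), it remains to find the symmetries and to count the solitons.

On a soliton $R+|\partial f|^2$ is constant, so the origin is the only maximum point of $R$. Any isometry $\phi$ thus fixes the origin. The covariant derivative of $X$ with respect to $\tilde g$ is a fixed multiple of the Ricci tensor. Hence $\phi_*X-X$ is parallel, and it vanishes at the origin. So $\phi$ commutes with dilations, and is linear.

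It follows that the holomorphic isometries form a closed subgroup of $U(n)$ containing $G$. By Lemma 5.2 at $z=0$, this subgroup is not $U(n)$. The complement of the Lie algebra of $G$ in $\mathfrak u(n)$ is the irreducible $SO(n)$-module of traceless symmetric matrices. So the subgroup has the same identity component as $G$. It therefore preserves $Q$ up to a factor, and equals $G$.

If $\mathcal K$ is a Killing field, then $\mathcal L_{\mathcal K}J$ is a parallel skew endomorphism anticommuting with $J$. It commutes with the curvature operators, so the Ricci form of the local de Rham factor tangent to its image vanishes. By (5.3) this image is zero. Every Killing field is thus holomorphic, and every isometric torus lies in $G$, which has rank $[n/2]+1$.

Finally we vary $\kappa$. By $G$-invariance, the holomorphic sectional curvature at the origin has the form
$$\mathcal H(\xi)=\text{const}-d(\kappa)\,|Q(\xi)|^2/|\xi|^4,$$
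with $|\xi|$ the Euclidean norm. Lemma 5.2 and (2.8) give $d(\kappa)=4e^{-\kappa}+O(\varepsilon)$. For every $\kappa$ we have $Ric(\tilde g)=m\tilde g$ at the origin. So two of our solitons that agree up to biholomorphism and scaling have the same value of $d$.

If $\kappa_i\to\kappa$, a subsequence of the corresponding functions $\delta$ converges in $C^4_{loc}$ to a solution for $\kappa$ of norm $\lesssim\varepsilon^N$. By the uniqueness in Proposition 4.3, $d$ is continuous. It therefore takes uncountably many values. ∎

**Proof of Theorem 2.** We now fix $n$ and allow all constants to depend on it. The metrics $g$ and $\tilde g$ are uniformly equivalent. Since $|\partial s|$ and $|X|$ are bounded, and $Xs\ge c$ for $s\ge1$, we have $S\asymp1+\rho$.

Up to a constant factor, $s$ is a proper moment map for the circle action with respect to $g$. Its only critical point is the origin. The Duistermaat-Heckman theorem shows that $\{s\le t\}$ has $g$-volume proportional to $t^n$, and this gives the volume growth. Taking the trace of (5.3) gives $R\asymp1/S$.

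Lemma 3.1 and Proposition 4.3 give $|Rm|\le C/P$, and Lemma 5.2 gives the reverse bound. So
$$|Rm|\asymp1/P,\qquad P\le S\le9P^\theta.$$
On the cone $Q=0$ we have $y=0$ and $P=S$. On $\mathbf R^n$ we have $B=A^2$, that is, $y=p^2e^{W'}$, and (2.8) gives $S\asymp P^\theta$. ∎

## References

[1] Apostolov, V. and Cifarelli, C.: Hamiltonian 2-forms and new explicit Calabi-Yau metrics and gradient steady Kähler-Ricci solitons on $\mathbf C^n$. arXiv:2305.15626

[2] Biquard, O. and Macbeth, H.: Steady Kähler-Ricci solitons on crepant resolutions of finite quotients of $\mathbf C^n$. arXiv:1711.02019

[3] Bryant, R.: Gradient Kähler Ricci solitons. Astérisque **321**, 2008; arXiv:math/0407453

[4] Cao, H.-D.: Existence of gradient Kähler-Ricci solitons. Elliptic and Parabolic Methods in Geometry, A K Peters, 1996, pp. 1-16

[5] Chan, P.-Y.: Curvature estimates for steady Ricci solitons. arXiv:1908.10456

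[6] Chan, P.-Y., Conlon, R. J. and Lai, Y.: A family of Kähler flying wing steady Ricci solitons. arXiv:2403.04089

[7] Chan, P.-Y. and Zhu, B.: On a dichotomy of the curvature decay of steady Ricci soliton. arXiv:2108.05477

[8] Conlon, R. J. and Deruelle, A.: Steady gradient Kähler-Ricci solitons on crepant resolutions of Calabi-Yau cones. arXiv:2006.03100

[9] Conlon, R. J. and Rochon, F.: New examples of complete Calabi-Yau metrics on $\mathbf C^n$ for $n\ge3$. Ann. Sci. École Norm. Sup. **54**, 2021

[10] Emparan, R., Suzuki, R. and Tanabe, K.: The large $D$ limit of General Relativity. J. High Energy Phys., 2013

[11] Gilbarg, D. and Trudinger, N. S.: Elliptic Partial Differential Equations of Second Order. 2nd ed., Springer, 1983

[12] Guillemin, V.: Kaehler structures on toric varieties. J. Differ. Geom. **40**, 1994

[13] Han, D., Hebbar, A. G. and Sesum, N.: Geometry of symmetric 4d steady solitons. arXiv:2611.40481

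[14] Koiso, N.: On rotationally symmetric Hamilton's equation for Kähler-Einstein metrics. Adv. Stud. Pure Math. **18-I**, 1990, pp. 327-337

[15] Li, Y.: A new complete Calabi-Yau metric on $\mathbf C^3$. Invent. Math. **217**, 2019

[16] Székelyhidi, G.: Degenerations of $\mathbf C^n$ and Calabi-Yau metrics. Duke Math. J. **168**, 2019

[17] Tran, H.: A structure theory for steady Kähler-Ricci soliton surfaces. arXiv:2612.02051

[18] Zhang, W.: Complete Kähler steady solitons on complex surfaces with nonnegative bisectional curvature. arXiv:2612.24669
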